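\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Extreme introverts and extroverts: A rigorous solution of the
large-$N$ limit through the transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $XIE$ model of a dynamic social network, introverts only cut links and
extroverts only add them. Its stationary weights are known exactly, but its
phase transition, an extreme Thouless effect, has been studied through
simulations, perturbative arguments and mean-field closures. We solve the
large-$N$ limit rigorously. The main result is one explicit formula for the
distribution of the number of cross-links, with relative error
$O(\sqrt{\ln N/N})$ uniformly over all values of that number and all biases.
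It contains a factor that the mean-field closures miss. From it we prove the
extreme Thouless effect and find the limit laws across the transition:
Gaussian, log-gamma, exponential and, at criticality, a plateau with Gumbel
edges. We also obtain the partition function with vanishing relative error,
and so its scaling function, which had been posed as an open problem. For a
fixed excess $\Delta$ of introverts over $L$ extroverts, the fraction of links
is asymptotic to $\sqrt{\ln(L/2\pi\Delta^2)/L}$. The scaling form proposed
earlier for the degree distribution must be corrected by a self-consistent
shift.
\end{abstract}

\section{Introduction}

When the members of a population make and break their own contacts, simple
individual preferences can have drastic collective effects. A minimal example
is the $XIE$ model \cite{LSZ12}, in which $N$ agents are either extreme
introverts, who cut a link whenever they can, or extreme extroverts, who add
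one. If the two groups have the same size, the fraction of links between them
wanders over almost its whole range. If a single agent changes sides, the
network becomes nearly empty or nearly full. This combination of a maximal jump
with maximal fluctuations is called an extreme Thouless effect
\cite{Thouless,BM}.

The large-$N$ limit was taken up by Bassler, Dhar and Zia \cite{BDZ}. They
argued that the agents of the majority become independent away from the
transition, and proposed a scaling theory for an imbalance of order $\sqrt N$.
Smaller imbalances were left open. How sparse is the network when the groups
differ by only a few agents? How does this state cross over to the critical
one? Later mean-field theories \cite{ZZEB,EZBZ} describe the simulations very
well, also at criticality. However, they replace a fluctuating degree by a
constant and do not estimate the error. We know of no earlier proof of the
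extreme Thouless effect in this model.

This article gives a solution with controlled errors in all these regimes. The
idea is to work at a fixed number of links and to write the statistical weight
as a row factor, times a column factor, times a correlation factor. The first
two are classical occupancy probabilities. We show that the third is always of
order one, and we compute it.

The paper is organized as follows. Section 2 reviews the model and earlier
results. In Section 3 we state and prove the main formula. In Section 4 we use
it to find the limit laws, the degree distributions and the partition function,
moving from the sparse phase to the critical point. Section 5 contains a
summary and outlook, and three appendices supply technical estimates.

\section{The $XIE$ model: a brief review}

\subsection{Dynamics and stationary state}

There are $M\equiv N_I$ introverts and $L\equiv N_E$ extroverts. We write
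$\Delta=M-L$ and $\cN=ML$. A configuration is an $M\times L$ incidence matrix
$\mathbb N$, with $n_{ij}=1$ for a link and $n_{ij}=0$ for a hole. Introvert
$i$ has $k_i$ links and $\ell_i=L-k_i$ holes. Extrovert $j$ has $q_j$ links and
$p_j=M-q_j$ holes. In total there are $X$ links and $H=\cN-X$ holes. The link
fraction is $f=X/\cN$, and the order parameter is $m=2\av f-1$.

At each step one agent is selected, any given extrovert being $z$ times as
likely as any given introvert. An introvert removes one of its links and an
extrovert fills one of its holes, chosen uniformly, if there is one. The
original model has $z=1$. The stationary distribution is \cite{LSZ12,BDZ}
\begin{equation}
\mathcal P^*(\mathbb N)=\frac{z^X}{\Omega(z)}\prod_{i=1}^M k_i!\prod_{j=1}^L p_j!\,.
\end{equation}
Let $W(X)$ be the sum of $\prod k_i!\prod p_j!$ over matrices with $X$ links,
so that $X$ has distribution $P(X)=z^XW(X)/\Omega(z)$. The control parameter is
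\[
\alpha=zL/M ,
\]
and the critical point is $\alpha=1$. Transposing $\mathbb N$ and exchanging
links with holes maps $(M,L,\alpha,X)$ to $(L,M,1/\alpha,\cN-X)$. This is the
particle-hole symmetry (PHS). Balancing the flow between $X-1$ and $X$ gives the
exact relation
\begin{equation}\label{balance}
[1-\rho(0|X)]\,P(X)=\alpha\,[1-\zeta(0|X-1)]\,P(X-1),
\end{equation}
where $\rho(0|X)$ and $\zeta(0|X)$ are the probabilities, given $X$, that
$k_1=0$ and that $p_1=0$.

Throughout, $L\to\infty$ with $1/K\le M/L\le K$ for a fixed $K$. The letters
$c,C$ denote positive constants, distances between distributions are in total
variation, and
\[
\eta=\sqrt{(\ln L)/L}.
\]

\subsection{Mean-field theories and the truncated Poisson distribution}

The mean-field theories \cite{BLSZ,BDZ,ZZEB,EZBZ} assign to the number of holes
of an introvert the truncated Poisson distribution
\begin{equation}
\pi_\xi(\ell)=\frac{\xi^\ell}{\ell!\,Z(\xi)}\quad(0\le\ell\le L),\qquad
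Z(\xi)=\sum_{\ell=0}^L\frac{\xi^\ell}{\ell!}.
\end{equation}
Let $\bar\ell$ and $\sigma^2$ be its mean and variance, and put
\[
\bar k=L-\bar\ell,\qquad v=\sigma^2/\bar\ell,\qquad \beta=\pi_\xi(L).
\]
Thus $\beta$ is the probability of being isolated (Erlang's loss function). As
$\xi$ runs from $0$ to $\infty$, $\beta$ increases from $0$ to $1$ and $\bar k$
decreases from $L$ to $0$. Appendix A shows that
\begin{equation}\label{ident}
\bar\ell=\xi(1-\beta),\qquad
1-v=\frac{\beta\bar k}{1-\beta},\qquad
\beta\le e^{-\bar k^2/2L}.
\end{equation}
In particular $0\le v\le1$.

Off criticality, the mean-field prescription is $\beta=1-\alpha$. Zia, Zhang,
Ezzatabadipour and Bassler \cite{ZZEB} instead applied a mean-field
approximation at fixed $X$ and inserted it in (\ref{balance}). At criticality
they found a plateau in $P$ whose edge lies at $f\simeq\sqrt{2\ln L/L}$. A
self-consistent version of this theory, with predictions for the variances,
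appears in \cite{EZBZ}. Separately, Dhar, Bassler and Zia \cite{DBZ} proposed a
scaling form for $\Omega(z)$ and asked for its scaling function.

\section{The distribution of $X$ in the large-$N$ limit}

Let $A(X)$ be the probability that no box receives more than $L$ balls when
$\cN-X$ balls are thrown independently into $M$ boxes. Let $B(X)$ be the
probability that no box receives more than $M$ balls when $X$ balls are thrown
into $L$ boxes. We write ``mult'' for the law of the box contents
$\boldsymbol\ell=(\ell_1,\dots,\ell_M)$ in the first experiment, conditioned on
no box overflowing.

For $0<X<\cN$, choose $\xi$ so that $\bar k=X/M$, and call the resulting
variance-to-mean ratio $v_I(X)$. Put $v_I(0)=0$ and $v_I(\cN)=1$. Define
$v_E(X)$ from $v_I$ by PHS.

\begin{theorem}\label{main}
Uniformly in $0\le X\le\cN$,
\begin{equation}\label{master}
W(X)=\mathcal C\Big(\frac LM\Big)^{X}A(X)B(X)\,e^{-v_I(X)v_E(X)/2}\,[1+O(\eta)],
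\qquad \mathcal C=\frac{L!^M\,M!^L\,M^{\cN}}{\cN!}.
\end{equation}
Hence $P(X)\propto\alpha^XABe^{-v_Iv_E/2}[1+O(\eta)]$, uniformly also in $z$.
For $X\le\cN/2$, the law of the whole vector $\boldsymbol\ell$ given $X$ is
within $O(\eta)$ of mult, and its density relative to mult is at most $C$.
\end{theorem}

Formula (\ref{master}) respects PHS and is exact at $X=0$. In the proof we may
therefore assume $0<f\le1/2$.

The split into row, column and correlation factors follows the pattern of
formulas that count $0$--$1$ matrices with given line sums \cite{CGM,LW}. Those
results concern nearly regular degrees. Near the edges of the plateau, the
spread of the $k_i$ is comparable to their mean up to logarithms, so we argue
directly.

\subsection{An exact factorization}

We begin with $p!=\int_0^\infty y^pe^{-y}dy$, a device familiar from closed
queueing networks \cite{MMR}. Let $e_\ell$ be the elementary symmetric
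polynomials in $L$ variables, and $S_\ell=e_\ell/\binom L\ell$. Summing over
matrices whose rows contain $\ell_1,\dots,\ell_M$ holes,
\begin{equation}\label{euler}
\sum\prod_jp_j!=\int_{\mathbb R_+^L}e^{-\sum y_j}\prod_ie_{\ell_i}(y)\,dy
=c_H\,G(\boldsymbol\ell)\prod_i\binom L{\ell_i},
\qquad G(\boldsymbol\ell)=\int\prod_iS_{\ell_i}(Y)\,dY .
\end{equation}
The last integral is over the simplex $Y_j>0$, $\sum Y_j=L$. The radial integral
$c_H$ depends on $\boldsymbol\ell$ only through the total degree $H$. Since
$k_i!\binom L{\ell_i}=L!/\ell_i!$, we get
\[
W(X)=c_H\,L!^M\,\frac{M^H}{H!}\,A(X)\,\av G_{\rm mult}.
\]
To eliminate $c_H$, sum $\prod p_j!$ alone over all matrices with $X$ links,
first by rows and then by columns:
\[
c_H\binom{\cN}{X}\av G_{\rm hyp}
=\sum_{q_1+\dots+q_L=X}\ \prod_j\binom M{q_j}(M-q_j)!
=M!^L\,\frac{L^X}{X!}\,B(X).
\]
Here ``hyp'' is the law of $\boldsymbol\ell$ for a uniformly random matrix with
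$X$ links. Thus, exactly,
\begin{equation}\label{exact}
W(X)=\mathcal C\Big(\frac LM\Big)^XA(X)B(X)\,
\frac{\av G_{\rm mult}}{\av G_{\rm hyp}} .
\end{equation}
Also, the law of $\boldsymbol\ell$ given $X$ has density $G/\av G_{\rm mult}$
relative to mult. It remains to see how $G$ varies with $\boldsymbol\ell$.

\subsection{Comparison with balanced rows}

For $Y$ in the simplex, put $w=L^{-1}\sum_j(Y_j-1)^2$ and
$\psi(\ell)=\ln S_\ell(Y)$. The next lemma is Newton's inequality, with the
deficit kept in its usual proof by Rolle's theorem \cite{HLP}.

\begin{lemma}\label{newton}
For $1\le\ell\le L-1$, the quantity
$d(\ell)=2\psi(\ell)-\psi(\ell-1)-\psi(\ell+1)$ is non-negative. If
$\max_j|Y_j-1|\le\omega$ with $\omega$ small, then
$d(\ell)=[1+O(\omega)]\,w/(L-1)$, uniformly in $\ell$.
\end{lemma}

\begin{proof}
Put $r=\ell+1$ and differentiate $\prod_j(t-Y_j)$ exactly $L-r$ times. The
result is proportional to $\sum_{s\le r}(-1)^s\binom rsS_s(Y)t^{r-s}$. Its roots
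$\lambda=(\lambda_1,\dots,\lambda_r)$ are real and lie between $\min Y_j$ and
$\max Y_j$. Their symmetric means satisfy $S_s(\lambda)=S_s(Y)$ for $s\le r$.

For any $r$ numbers, $S_1^2-S_2$ equals their empirical variance divided by
$r-1$. Hence ${\rm var}(\lambda)/(r-1)=w/(L-1)$. Moreover
$S_{r-s}(\lambda)=S_r(\lambda)S_s(1/\lambda)$, so
\[
e^{-d(\ell)}=\frac{S_r(\lambda)S_{r-2}(\lambda)}{S_{r-1}(\lambda)^2}
=1-\frac{{\rm var}(1/\lambda)}{(r-1)\,S_1(1/\lambda)^2}\le1 .
\]
If all the roots are within $\omega$ of $1$, then $S_1(1/\lambda)=1+O(\omega)$.
Writing the variance as an average of squared differences gives
${\rm var}(1/\lambda)=[1+O(\omega)]{\rm var}(\lambda)$. Since $w\le\omega^2$,
the claim follows.
\end{proof}

Let $b=\lfloor\bar\ell\rfloor$, where $\bar\ell=H/M$, and let
$\boldsymbol\ell^0$ be a vector with sum $H$ and entries in $\{b,b+1\}$. The
straight line that agrees with $\psi$ at $b$ and $b+1$ exceeds $\psi(\ell)$ by a
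combination of the numbers $d(s)$. Its weights are non-negative and add up to
$(\ell-b)(\ell-b-1)/2$. Summing over the rows gives
\begin{equation}\label{R}
R(Y)\equiv\prod_i\frac{S_{\ell_i}(Y)}{S_{\ell^0_i}(Y)}=e^{-T\bar d/2}\le1,
\qquad
T=\sum_i(\ell_i-b)(\ell_i-b-1)=\sum_i(\ell_i-\bar\ell)^2+O(M),
\end{equation}
where $\bar d$ is a weighted average of the $d(s)$.

Now $G(\boldsymbol\ell)/G(\boldsymbol\ell^0)=\av R_\nu$, where $\nu$ is the
probability measure on the simplex with density proportional to
$\prod_iS_{\ell_i^0}(Y)$. Because $R\le1$, we need only the typical behavior of
this one measure. The following estimate is proved in Appendix B.

\begin{lemma}\label{conc}
Under $\nu$, the event $\mathcal G=\{\max_j|Y_j-1|\le C\eta\}$ has probability at
least $1-L^{-10}$. The variable $u=M(1-f)^2w$ satisfies $\av u_\nu=1+O(\eta)$ and
$\av{(u-1)^2}_\nu=O(\eta)$.
\end{lemma}

Put $x=T/[2\cN(1-f)^2]$. On $\mathcal G$, Lemma \ref{newton} gives
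$R=e^{-xu[1+O(\eta)]}=e^{-xu}+O(\eta)$, uniformly in $x\ge0$. For all $x,u\ge0$
we have $|e^{-xu}-e^{-x}+xe^{-x}(u-1)|\le C(u-1)^2$. This is Taylor's theorem for
$u\ge1/2$, and for $u<1/2$ the left side is bounded. Averaging over $\nu$, we
obtain for every $\boldsymbol\ell$
\begin{equation}\label{G}
\frac{G(\boldsymbol\ell)}{G(\boldsymbol\ell^0)}
=\exp\Big\{-\frac{T}{2\cN(1-f)^2}\Big\}+O(\eta),
\qquad G(\boldsymbol\ell)\le G(\boldsymbol\ell^0).
\end{equation}

\subsection{The correlation factor}

Both mult and hyp describe $M$ independent variables of mean $\bar\ell$,
conditioned to have sum $H$. For mult they have law $\pi_\xi$, with variance
$v_IL(1-f)$. For hyp they are binomial, with variance $Lf(1-f)$.

The conditioning costs only a polynomial factor. In either case the
unconditioned sum has a log-concave law $p$ on $\{0,\dots,\cN\}$ with mean $H$.
Jensen's inequality, applied to the linear interpolation of $\ln p$, gives
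\begin{equation}\label{jensen}
\ln p(H)\ge\sum_sp(s)\ln p(s)\ge-\ln(\cN+1).
\end{equation}
In either case $(\ell_i-\bar\ell)/\sqrt L$ is uniformly sub-Gaussian (Appendix
A). By Bernstein's inequality \cite[Theorem 2.8.1]{Ver}, the unconditioned sum
$\sum(\ell_i-\bar\ell)^2$ is within $C\cN\eta$ of its mean, except with
probability $L^{-12}$. After conditioning, the exceptional probability is
$O(L^{-10})$. So (\ref{G}) gives
\[
\frac{\av G_{\rm mult}}{G(\boldsymbol\ell^0)}=e^{-v_I/[2(1-f)]}+O(\eta),\qquad
\frac{\av G_{\rm hyp}}{G(\boldsymbol\ell^0)}=e^{-f/[2(1-f)]}+O(\eta).
\]
Both exponentials are at least $1/e$. Therefore
\[
\frac{\av G_{\rm mult}}{\av G_{\rm hyp}}
=\exp\Big\{-\frac{v_I}2+\frac{f(1-v_I)}{2(1-f)}\Big\}[1+O(\eta)].
\]

We have $f(1-v_I)=O(\eta)$. This is clear for $f\le5\eta$, and otherwise
(\ref{ident}) gives $\beta\le L^{-12}$. The same relations for the extroverts
give $v_E=1-O(e^{-cL})$ when $f\le1/2$. With (\ref{exact}), this proves
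(\ref{master}). Finally, the density $G/\av G_{\rm mult}$ is bounded, and it is
$1+O(\eta)$ outside a set of mult-probability $O(L^{-10})$. This completes the
proof of Theorem \ref{main}. \qed

\subsection{Comparison with mean-field theory}

A union bound and Chernoff's inequality give
\begin{equation}\label{union}
1-A\le Me^{-Lf^2/2},\qquad 1-B\le Le^{-M(1-f)^2/2}.
\end{equation}
For $c\le\bar k\le L/2$, Appendix A shows that uniformly
\begin{equation}\label{saddle}
A=[1+o(1)]\,v^{-1/2}e^{-MJ(\bar k)},\qquad
J(\bar k)=\bar\ell-\bar\ell\ln(1-\beta)-\ln Z(\xi),
\end{equation}
where
\begin{equation}\label{Jprime}
J(L)=0,\qquad J'=\ln(1-\beta),\qquad J''=(1-v)/\sigma^2 .
\end{equation}
In this range, Theorem \ref{main} becomes
\begin{equation}\label{explicit}
P(X)\propto\alpha^Xe^{-MJ(X/M)}\,(ve^{v})^{-1/2}\,[1+o(1)].
\end{equation}

For $\bar k\to\infty$, the first two factors are what one gets by replacing
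$\rho(0|X)$ by $\beta$ and $\zeta(0|X)$ by zero in (\ref{balance}). That closure
misses the factor $(ve^v)^{-1/2}$, which varies by an unbounded ratio over
$1\ll\bar k\lesssim\sqrt L$. We will see that this factor is nearly constant
over the typical range of $X$. This explains the success of the closure.

\section{Limit laws across the transition}

Theorem \ref{main} also controls all tails. The sequence $M^HA$, as a function
of $H$, is the $M$-fold binomial convolution of $(1,\dots,1,0,0,\dots)$. By
Walkup's theorem \cite{Walkup}, the binomial convolution of log-concave
sequences without internal zeros is log-concave. The same applies to $B$, so
\[
Q(X)=\alpha^XA(X)B(X)
\]
is log-concave. We set $Q=0$ outside $[0,\cN]$.

\begin{lemma}\label{window}
Let $g$ be integrable, positive and continuous on an open interval, and zero
outside it. Suppose $s_L\to\infty$ and
$Q(\lfloor x_L+s_Lt\rfloor)/c_L\to g(t)$ for all $t$ other than the endpoints.
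Suppose also that $v_Iv_E=V_L+o(1)$ at these points whenever $g(t)>0$, with
$V_L$ independent of $t$. Then $s_LP(\lfloor x_L+s_Lt\rfloor)\to g(t)/\int g$,
pointwise, in $L^1$ and with all moments. Moreover
$\Omega(z)\sim\mathcal C\,c_Ls_Le^{-V_L/2}\int g$.
\end{lemma}

\begin{proof}
Choose $t_1<t_2<t_3$, none an endpoint, with $g(t_2)>\max\{g(t_1),g(t_3)\}$.
Concavity of $\ln Q$ gives exponential decay outside $[t_1,t_3]$. Inside,
$\ln(Q/c_L)$ is bounded above by extending chords through points where $g>0$.
Thus $Q/c_L\le Ce^{-c|t|}$ for large $L$. Now use (\ref{master}) and dominated
convergence.
\end{proof}

Below, convergence of a rescaled $X$ is meant in this strong sense. By PHS it is
enough to treat $\alpha\le1$.

\subsection{Introvert dominated systems}

\begin{theorem}\label{gauss}
Suppose $1/K\le\alpha<1$ and $(1-\alpha)L^{3/2}/\sqrt{\ln L}\to\infty$. For
$z=1$, this includes every $\Delta\ge1$. Let a star denote evaluation at the
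value of $\xi$ for which $\beta=1-\alpha$, and put
\[
X_*=M\bar k_*,\qquad
V=\frac{M\sigma_*^2}{1-v_*}
=M\bar\ell_*\Big[\frac{\alpha}{(1-\alpha)\bar k_*}-1\Big].
\]
\begin{enumerate}
\item[(i)] $(X-X_*)/\sqrt V$ converges to a standard Gaussian, and
$\av X\sim X_*$.
\item[(ii)] The partition function is
\begin{equation}\label{Omega}
\Omega(z)\sim M!^L\,\frac{e^{-v_*/2}}{\sqrt{1-v_*}}
\left[\frac{(1-\bar k_*/L)^L\,e^{\bar k_*}}{1-\alpha}\right]^M .
\end{equation}
\item[(iii)] The degrees of any fixed number of introverts are within $o(1)$ of
independent variables with law $\pi_{\xi_*}(L-k)$.
\item[(iv)] For $z=1$, the degree of an extrovert is within $o(1)$ of a Poisson
variable with mean $X_*/L$.
\end{enumerate}
\end{theorem}

The mean, the variance and the law in (iii) agree with the mean-field
predictions of \cite{BLSZ,BDZ,EZBZ}. The theorem shows that these are
asymptotically exact even for $\Delta=1$.

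\begin{proof}
An introvert has $k\ge1$ with $\pi_{\xi_*}$-probability $\alpha$. Together with
(\ref{ident}), this gives $\alpha\le\bar k_*=O(L\eta)$. Put
$\delta=[M\sigma_*^2(1-v_*)]^{-1/2}$. We claim that $\bar k_*\delta\to0$.

If $v_*\ge1/2$, then $\sigma_*^2\ge L/4$. Also $1-v_*\ge(1-\alpha)\bar k_*$, so
$(\bar k_*\delta)^2\le4\bar k_*/[\cN(1-\alpha)]$, which tends to zero by
hypothesis. If $v_*<1/2$, the contribution of $k=0$ to the variance gives
$\sigma_*^2\ge(1-\alpha)\bar k_*^2=\alpha(1-v_*)\bar k_*$. Then
$(\bar k_*\delta)^2\le4\bar k_*/(\alpha M)\to0$.

By Appendix A, the derivatives of $\ln\bar k$, $\ln\sigma^2$, $\ln v$ and
$\ln(1-v)$ with respect to $\ln\xi$ are $O(\bar k)$. So $\bar k$, $\sigma^2$,
$v$ and $1-v$ change by factors $1+o(1)$ when $\ln\xi-\ln\xi_*=O(\delta)$. Since
$dX/d\ln\xi=-M\sigma^2$ and $M\sigma_*^2\delta=\sqrt V$, this range covers every
window $X-X_*=O(\sqrt V)$.

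By (\ref{Jprime}), the exponent $X\ln\alpha-MJ(X/M)$ is stationary at $X_*$, and
its second derivative is $-[1+o(1)]/V$ in the window. By (\ref{union}) and
(\ref{saddle}), Lemma \ref{window} applies with $g=e^{-t^2/2}$ and
\[
c_L=v_*^{-1/2}\alpha^{X_*}e^{-MJ(\bar k_*)}
=v_*^{-1/2}\left[\frac{\bar\ell_*^{\,L}e^{-\bar\ell_*}}{L!\,(1-\alpha)}\right]^M .
\]
Here we used $Z=\xi^L/(L!\beta)$ and $\bar\ell_*=\alpha\xi_*$. Appendix A gives
$c\le\sigma_*\le C\bar k_*$, so $V\to\infty$ and $\sqrt V=o(X_*)$. This proves
(i). Stirling's formula for $\cN!$, together with $V/v_*\sim\cN/(1-v_*)$, gives
(ii).

For (iii), condition on an $X$ in the window and use the last part of Theorem
\ref{main}. Let $U_n$ be a sum of $n$ independent variables with law $\pi_\xi$.
Under mult, the first $r$ entries have law
\[
\prod_{i\le r}\pi_\xi(\ell_i)\times
\frac{\Pr(U_{M-r}=H-\ell_1-\dots-\ell_r)}{\Pr(U_M=H)} .
\]
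By the local limit theorem of Appendix A, the ratio tends to $1$ when all
$\ell_i-\bar\ell=O(\sigma)$. Finally,
$\partial\pi_\xi/\partial\ln\xi=(\ell-\bar\ell)\pi_\xi$, so the distance between
$\pi_\xi$ and $\pi_{\xi_*}$ is $O(\sigma_*\delta)=o(1)$. Part (iv) is proved in
Appendix C.
\end{proof}

Theorem \ref{gauss} contains three regimes, distinguished by
$\tau=(1-\alpha)\sqrt L$. Let $\varphi$ and $\Phi$ be the standard Gaussian
density and distribution function. For $\xi=L-\mu\sqrt L$, Appendix A gives
\begin{equation}\label{erlang}
\sqrt L\,\beta\sim\frac{\varphi(\mu)}{\Phi(\mu)},\qquad
\frac{\bar k}{\sqrt L}=\mu+[1+o(1)]\frac{\varphi(\mu)}{\Phi(\mu)},
\end{equation}
uniformly for $-C\le\mu\le C\sqrt{\ln L}$.

\subsubsection{Far from criticality: $\tau\to\infty$}

By (\ref{ident}), $\bar k_*=\alpha(1-v_*)/(1-\alpha)$. Thus
$\sigma_*^2\le C\bar k_*^2=o(L)$ and $v_*\to0$. For $k=O(\bar k_*)$,
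\[
\pi_{\xi_*}(L-k)=(1-\alpha)\prod_{r<k}\frac{\alpha(L-r)}{L-\bar k_*}
\sim(1-\alpha)\alpha^k .
\]
This proves the geometric law of \cite{BDZ} and extends it to all
$1-\alpha\gg L^{-1/2}$. For fixed $\alpha$, equation (\ref{Omega}) also supplies
the constant term of $\ln\Omega$, left undetermined in \cite{DBZ}:
\[
\ln\Omega=L\ln M!-M\ln(1-\alpha)-\frac{M\alpha^2}{2L(1-\alpha)^2}+o(1).
\]

\subsubsection{Scaling regime: $\tau$ fixed}

Define $\mu$ by $\varphi(\mu)/\Phi(\mu)=\tau$. Then
$\bar k_*/\sqrt L\to\mu+\tau$ and $1-v_*\to\tau(\mu+\tau)$. By (iii) and the
central limit theorem for Poisson variables, $x=k/\sqrt L$ has limiting density
\begin{equation}\label{scaling}
\frac{\varphi(x-\mu)}{\Phi(\mu)}\ \propto\
\exp\Big\{-(\tau-\av x)\,x-\frac{x^2}2\Big\},\qquad x\ge0,\quad\av x=\mu+\tau .
\end{equation}

The form derived in \cite{BDZ} from a non-interacting Hamiltonian is
$\exp(-\tau x-x^2/2)$. It lacks the shift $\av x$, and so is not the limit at any
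finite $\tau$. The reason is that the neglected energy, about $-\sum_jq_j^2/2M$,
exerts a field $\av k/L$ on each link. In this regime that field is as large as
$1-\alpha$.

For $M=L$ and $z=e^{-\tau/\sqrt L}$, equation (\ref{Omega}) gives
\begin{equation}\label{F}
\frac{\Omega(z)^{1/L}}{L!\,\sqrt L}\longrightarrow
F(\tau)=\frac1\tau\,e^{-(\mu+\tau)^2/2}.
\end{equation}
This is the scaling function asked for in \cite{DBZ}. It satisfies
$F\sim1/\tau$ for large $\tau$, and $F(0^+)=\sqrt{2\pi}$. The side $z>1$ follows
from $\Omega(z)=z^{\cN}\Omega(1/z)$.

\subsubsection{Small imbalance: $\tau\to0$}

Now $\mu\to\infty$ and $\varphi(\mu)\sim\tau$, so
$\mu^2=\ln(1/2\pi\tau^2)+o(1)$. Also $\bar k_*/\sqrt L=\mu+O(\tau)$ and
$\sqrt V/M\le L\delta=o(\sqrt L/\mu)$. Hence $L\av f^2=\mu^2+o(1)$. In the
original model, with $z=1$ and $1\le\Delta\ll\sqrt L$, this reads
\begin{equation}\label{fixedDelta}
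\frac{1-|m|}2=\av f=\sqrt{\frac{\ln(L/2\pi\Delta^2)+o(1)}{L}} .
\end{equation}
Reference \cite{BDZ} asks whether the effective exponent $0.34$, observed for
$\Delta=2$, tends to $1/3$, to $1/2$ or to something else. The answer is $1/2$,
with a logarithmic correction. The local exponent of the leading expression in
(\ref{fixedDelta}) is $\frac12-[2\ln(L/2\pi\Delta^2)]^{-1}$. For $\Delta=2$ it
passes through $0.34$ near $L=600$, inside the range that was simulated.

\subsection{The critical plateau and its edges}

Define $a>0$ by $M\varphi(a)=a$, so that $a^2=\ln[M^2/(4\pi\ln M)]+o(1)$. The
position and the width of the lower edge will be
\[
f_0=a/\sqrt L,\qquad X_0=\cN f_0,\qquad \Lambda=M\sqrt L/a .
\]
For $M=L$, this $f_0$ is the one predicted in \cite{ZZEB}.

Write $\bar k=x\sqrt L$. By (\ref{ident}), $v_I\to1$ uniformly for $x\ge3a/4$.
By (\ref{erlang}), $\sqrt L\beta\sim\varphi(x)$ for $3a/4\le x\le5\sqrt{\ln L}$,
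and beyond this range $\beta\le L^{-12}$. At $x=a+t/a$, integrating
(\ref{Jprime}) therefore gives $MJ=[1+o(1)]M\varphi(x)/x+o(1)\to e^{-t}$. By
(\ref{saddle}),
\begin{equation}\label{gumbel}
A(\lfloor X_0+\Lambda t\rfloor)\to\exp(-e^{-t}).
\end{equation}
This is the classical Gumbel law for the fullest box \cite{KSC}.

\begin{theorem}\label{plateau}
Let $M=L$ and $z=1$.
\begin{enumerate}
\item[(i)] For $5\eta\le f\le1-5\eta$, $P(X)$ is constant up to a factor
$1+O(L^{-8})$.
\item[(ii)] At the edge, $\cN P(\lfloor X_0+\Lambda t\rfloor)\to\exp(-e^{-t})$.
\item[(iii)] $P$ is within $o(f_0)$ of the uniform law on the integers in
$[X_0,\cN-X_0]$. In particular, ${\rm Var}\,f=\frac1{12}-[\frac13+o(1)]f_0$.
\item[(iv)] $\Omega(1)=(2\pi)^{-1/2}e^{-1/3}\,L\,(2\pi L)^L(L/e)^{L^2}[1+O(\eta)]$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $5\eta\le f\le1/2$, the density bound in Theorem \ref{main} and
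(\ref{jensen}) give $\rho(0|X)\le C(\cN+1)\beta=O(L^{-10})$. Appendix C gives
$\zeta(0|X)=O(L^{-10})$. By PHS, both bounds hold throughout the range in (i).
Iterating (\ref{balance}) at most $L^2$ times proves (i).

In this range $A$, $B$, $v_I$ and $v_E$ are all $1-O(L^{-10})$, by (\ref{ident})
and (\ref{union}). The remaining values of $X$ form a fraction $O(\eta)$ of the
total, and their weights are $O(\mathcal C)$. So
$\Omega(1)=\mathcal C\,\cN e^{-1/2}[1+O(\eta)]$, and Stirling's series gives
(iv). Then (\ref{gumbel}) gives (ii).

For (iii), note that $A$ increases with $X$ and that $\Lambda=o(X_0)$. Fix a
small $\omega>0$. The ratio of $P$ to its plateau value tends uniformly to $0$
for $f\le(1-\omega)f_0$, and to $1$ for $(1+\omega)f_0\le f\le5\eta$. In between
it is bounded. Since $\eta=O(f_0)$, part (i) and PHS complete the proof.
\end{proof}

\subsection{Crossover inside the critical window}

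Put $\epsilon=-\ln\alpha$. The hypothesis of Theorem \ref{gauss} amounts to
$\epsilon\Lambda\to\infty$. Smaller fields can be reached by tuning $z$, and
they lead to three further laws.

\begin{theorem}\label{cross}
\begin{enumerate}
\item[(i)] If $\epsilon\Lambda\to\gamma\in(0,\infty)$, then $t=(X-X_0)/\Lambda$
has limiting density $\exp(-\gamma t-e^{-t})/\Gamma(\gamma)$.
\item[(ii)] If $\epsilon\Lambda\to0$ and $\epsilon\cN\to\infty$, then
$\epsilon(X-X_0)$ converges to an exponential variable of mean one.
\item[(iii)] If $\epsilon\cN\to\theta\in\mathbb R$, then $f$ has limiting density
proportional to $e^{-\theta f}$ on $[0,1]$, and
\[
m\to\frac2\theta-\coth\frac\theta2 ,
\]
read as $0$ at $\theta=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{window}. In each case $v_Iv_E\to1$ wherever $g>0$, by
(\ref{ident}). In (i) and (ii), $B\to1$ by (\ref{union}). Then (\ref{gumbel})
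gives $g=\exp(-\gamma t-e^{-t})$ in (i). In (ii) the scale $1/\epsilon$ is much
larger than $\Lambda$, so (\ref{gumbel}) and the monotonicity of $A$ give
$g=e^{-t}$ for $t>0$ and $g=0$ for $t<0$. In (iii), $AB\to1$ for fixed
$f\in(0,1)$, by (\ref{union}).
\end{proof}

The law in (iii) is that of the solvable one-variable model of \cite{FFK}.

Along subsequences, Theorems \ref{gauss} and \ref{cross} and PHS cover every
choice of $\alpha\in[1/K,K]$. Since $m$ increases with $z$, we obtain a sharp
form of the extreme Thouless effect:
\[
|m|\to1\quad\text{if and only if}\quad\cN|\ln\alpha|\to\infty ,
\]
and then $m$ has the sign of $\ln\alpha$. The transition is thus rounded over
fields of order $N^{-2}$. One agent changing sides produces a field of order
$N^{-1}$, which is why that change is enough to empty or fill the network.

\section{Summary and Outlook}

We have determined the stationary distribution of cross-links in the $XIE$ model
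with a relative error that vanishes uniformly, from the empty network to the
full one. This proves the extreme Thouless effect and the mean-field predictions
for the off-critical degree distributions and the edge of the plateau. It also
goes beyond them. The histogram carries the extra factor in (\ref{explicit}),
the partition function is known to a factor $1+o(1)$, and the critical window
contains three distinct crossover laws.

All of our results concern the stationary state. The flatness of the plateau
suggests that $f$ evolves as a reflected Brownian motion on a time scale of
$L^4$ steps, but we have not proved this. Our method also relies on the weights
being factorials. It does not apply as it stands to the model at other
temperatures, or to the egalitarian and elitist variants of \cite{BDZ}, which
lack detailed balance.

\appendix

\section{Estimates for the truncated Poisson distribution}

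\emph{Identities.} From $\ell\pi_\xi(\ell)=\xi\pi_\xi(\ell-1)$ we get
$\bar\ell=\xi(1-\beta)$ and $\av{\ell(\ell-1)}=\xi(\bar\ell-L\beta)$. Hence
$\sigma^2=\bar\ell-\xi\beta\bar k$, which is the second relation in
(\ref{ident}). With $\partial=d/d\ln\xi$,
\begin{equation}\label{derivs}
\partial\bar k=-\sigma^2,\quad
\partial\sigma^2=\av{(\ell-\bar\ell)^3},\quad
\partial\ln\bar\ell=v,\quad
\partial\ln\beta=\bar k,\quad
\partial\ln(1-\beta)=v-1 .
\end{equation}

\emph{Tails.} Every exponential tilt of $\pi_\xi$ is again a truncated Poisson
law, so its variance is at most $L$. Therefore
$\ln\av{e^{t(\ell-\bar\ell)}}\le Lt^2/2$, and each tail at distance $x$ from the
mean is at most $e^{-x^2/2L}$. Taking $x=\bar k$ gives the last relation in
(\ref{ident}). The same argument applies to the binomial law.

\emph{Moments.} For $c\le\bar k\le L/2$ we have, with new constants,
\begin{equation}\label{moments}
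c\le\sigma\le C\bar k,\qquad\av{|\ell-\bar\ell|^3}\le C\sigma^3 .
\end{equation}
For the lower bound, if $v\ge1/2$ then $\sigma^2\ge L/4$. Otherwise
(\ref{ident}) gives $\beta\bar k\ge\min\{1/4,\bar k/2\}$, and we use
$\sigma^2\ge\beta\bar k^2$.

For the upper bounds, recall that the tails of a log-concave law are log-concave
sequences. Once a tail has halved over some distance, it halves over each
further such distance. So Markov's inequality gives $k$ an exponential tail on
the scale $1+\bar k$. Likewise, Chebyshev's inequality gives $\ell-\bar\ell$
exponential tails on the scale $1+\sigma$. This proves (\ref{moments}).
Equations (\ref{ident}), (\ref{derivs}) and (\ref{moments}) give the bounds
$O(\bar k)$ on logarithmic derivatives used in Theorem \ref{gauss}.

\emph{The probability $A$.} By (\ref{moments}) and the Berry--Esseen theorem,
the sum $U_M$ obeys the central limit theorem uniformly in this range. A
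sequence of log-concave laws on the integers that has diverging variance and
obeys the central limit theorem also obeys the local one \cite{Bender}. In
particular $\Pr(U_M=H)\sim(2\pi M\sigma^2)^{-1/2}$. Directly from the
definitions (compare \cite{Levin}),
\[
A=\frac{H!}{(M\xi)^H}\,Z(\xi)^M\Pr(U_M=H).
\]
Stirling's formula now gives (\ref{saddle}). The expression
$J=\bar\ell-\bar\ell\ln(\bar\ell/\xi)-\ln Z(\xi)$ is stationary in $\xi$ at fixed
$\bar\ell$, so $J'=\ln(\bar\ell/\xi)=\ln(1-\beta)$. Then (\ref{derivs}) gives
$J''$, and $\xi\to0$ gives $J(L)=0$.

\emph{Scaling of $\beta$.} The following limit is classical \cite{Jag}. For a
Poisson variable $\Pi$ of mean $\xi=L-\mu\sqrt L$, we have
$\beta=\Pr(\Pi=L)/\Pr(\Pi\le L)$. In the range of (\ref{erlang}),
$\mu^3/\sqrt L\to0$, so Stirling's formula makes the numerator asymptotic to
$\varphi(\mu)/\sqrt L$. The denominator is $\Phi(\mu)+o(1)$. Together with
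$\bar k=L-\xi+\beta\xi$, this proves (\ref{erlang}).

\section{Proof of Lemma \ref{conc}}

Condition on $Y_3,\dots,Y_L$. This fixes $s=(Y_1+Y_2)/2$ and leaves
$D=(Y_1-Y_2)/2\in(-s,s)$ free. Let $e'_r$ be the elementary symmetric
polynomials of $Y_3,\dots,Y_L$. Then
\[
e_\ell(Y)=e'_{\ell-2}\,(h_\ell-D^2),\qquad
h_\ell=s^2+\frac{2s\,e'_{\ell-1}+e'_\ell}{e'_{\ell-2}} .
\]
So $D$ has conditional density proportional to
$\prod_i(1-D^2/h_{\ell_i^0})$, where $\ell_i^0=L(1-f)+O(1)$ and
$\ell_i^0\ge L/2-1$.

For $0\le r\le L-2$, the ratio $(r+1)e'_{r+1}/e'_r$ is a weighted average of sums
of $L-2-r$ of the $Y_j$. For $\ell=\ell_i^0$ and large $L$, this has two
consequences:
\begin{enumerate}
\item[(a)] $h_\ell\le(s+3)^2$ always, since each such sum is at most $L$.
\item[(b)] If $s,Y_3,\dots,Y_L$ are all $1+O(\eta)$, then
$h_\ell=[1+(L-\ell)/\ell]^2+O(\eta)=(1-f)^{-2}+O(\eta)$.
\end{enumerate}

By (a), the density of $D$ is $\exp[-MD^2/(s+3)^2]$ times a non-increasing
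function of $|D|$. Hence $|D|>t(s+3)$ has conditional probability at most
$e^{-Mt^2}$. Choose $t=\sqrt{12\ln L/M}$. With probability at least $1-L^{-10}$,
the bound $|D|\le t(s+3)$ then holds for every pair of coordinates. Apply it to
the largest and the smallest. The smallest is at most $1$, so $s\le1+|D|$ and
$2|D|\le8t/(1-t)\le9t$. This proves the first claim, with
$\mathcal G=\{\max_j|Y_j-1|\le9t\}$.

Let $\mathcal G'\supset\mathcal G$ be the event that $s,Y_3,\dots,Y_L$ are within
$9t$ of $1$. It depends only on the conditioning variables. On $\mathcal G'$, the
event $|D|>5t$ has conditional probability at most $L^{-12}$. For $|D|\le5t$,
(b) shows that the density is proportional to
$\exp\{-M(1-f)^2D^2[1+O(\eta)]\}$. Thus, on $\mathcal G'$,
\[
\av{D^2\,|\,Y_3,\dots,Y_L}=\kappa\,[1+O(\eta)],\qquad
\kappa=\frac1{2M(1-f)^2}.
\]
The complement of $\mathcal G'$ contributes $O(L^{-6})$ to moments of order at
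most four. Writing $D_{jj'}=(Y_j-Y_{j'})/2$, we conclude that
\[
\av{D_{12}^2}=\kappa[1+O(\eta)],\qquad
\av{D_{12}^2D_{34}^2}=\kappa^2[1+O(\eta)],\qquad
\av{D_{12}^4}=O(\eta^4).
\]
Finally, $u=(2/\kappa L^2)\sum_{j<j'}D_{jj'}^2$, so $\av u=1+O(\eta)$. In
$\av{u^2}$, overlapping pairs contribute $O(\eta^4/\kappa^2L)=O(\eta)$. So
$\av{u^2}=1+O(\eta)$, and the lemma follows.

\section{Degrees of the extroverts}

Fix $X$ with $0<f\le1/2$. Give $(\mathbb N,Y)$ the joint law proportional to
$\prod_ik_i!\prod_jY_j^{p_j}$. As in (\ref{euler}), its $\mathbb N$-marginal is
the stationary law given $X$. Its $Y$-marginal has density
$\av R_{\rm mult}\,G(\boldsymbol\ell^0)/\av G_{\rm mult}\le C$ relative to $\nu$.
So $Y\in\mathcal G$ except with probability $O(L^{-10})$.

Given $\boldsymbol\ell$ and $Y$, the rows are independent. Row $i$ chooses its
$k_i$ links with probability proportional to the product of the corresponding
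$1/Y_j$. Exchanging two columns shows that, on $\mathcal G$, their link
probabilities have ratio $1+O(\eta)$. These probabilities add up to $k_i$ in row
$i$, so
\begin{equation}\label{bern}
\Pr(n_{ij}=1\,|\,\boldsymbol\ell,Y)=\frac{k_i}L\,[1+O(\eta)].
\end{equation}
By the inequality of arithmetic and geometric means, a column is then full with
probability at most $[f+O(\eta)]^M$. Hence $\zeta(0|X)=O(L^{-10})$, as used in
Theorem \ref{plateau}.

Now suppose $f=O(\eta)$. The tail bound of Appendix A, (\ref{jensen}) and the
density bound in Theorem \ref{main} give $\max_ik_i=O(L\eta)$ with probability
$1-o(1)$. A sum of independent Bernoulli variables differs from the Poisson law
of the same mean by at most the largest success probability \cite{BH}. Also,
Poisson laws with means $\lambda$ and $\lambda'$ are at distance
$O(|\sqrt\lambda-\sqrt{\lambda'}|)$. Since $\eta\sqrt{X/L}\to0$, (\ref{bern})
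shows that $q_j$, given $X$, is within $o(1)$ of a Poisson variable of mean
$X/L$.

To finish Theorem \ref{gauss}(iv), we may replace $X$ by $X_*$ provided that
\[
\frac V{LX_*}=\frac{\sigma_*^2}{(1-v_*)L\bar k_*}\to0 .
\]
If $v_*\le1/2$, this ratio is $O(\bar k_*/L)$ by (\ref{moments}). Otherwise
$\bar k_*\ge c\sqrt L$, and by (\ref{ident}) with $z=1$ the ratio is at most
$L/(\Delta\bar k_*^2)$. This vanishes if $\Delta\to\infty$. It also vanishes if
$\Delta$ stays bounded, because then $\bar k_*^2\sim L\ln L$. Passing to
subsequences completes the proof.

For fixed $\Delta$, this ratio decays only as $1/(\Delta\ln L)$. That is a
plausible explanation for the observation in \cite{BDZ} that, at $\Delta=2$,
mean-field theory fits the extroverts visibly less well than the introverts.

\end{document}
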